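# A short proof of the Morvai–Weiss forecasting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai and Weiss showed that a stationary binary process with almost surely continuous conditional probability can be forecast consistently along a universal sequence of stopping times. For ergodic processes, the exponential growth rate of these times is at most the entropy rate. We derive both statements from one combinatorial observation: among the histories for which the stopping rule is waiting for a given word, none is a suffix of another. Beyond elementary probability, the proof uses only Birkhoff's ergodic theorem, once.

## 1. The theorem

Let $(X_n)_{n\in\mathbb Z}$ be a stationary binary process, and write $X_m^n=X_m\ldots X_n$. A *past* is a binary sequence $x=(\ldots,x_{-1},x_0)$. Pasts carry the product topology, given by the metric $\sum_{i\ge0}2^{-i-1}|x_{-i}-y_{-i}|$.

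Let $\mu$ be the law of $X_{-\infty}^0$. For a finite word $u$, let $[u]$ be the cylinder of pasts that end in $u$. By stationarity, $P(X_0^n=u)=\mu[u]$ when $u$ has length $n+1$. Put

$$
p(x)=P(X_1=1\mid X_{-\infty}^0=x),\qquad 
H=\lim_{n\to\infty}-\frac1n E\log_2\mu[X_{-n+1}^0].
$$

We call $p$ *almost surely continuous* if its restriction to some set $C$ with $\mu(C)=1$ is continuous.

The Morvai–Weiss rule starts at $\zeta_0=0$. At its $k$th stop it records the last $k+1$ letters and waits for them to occur again:

$$
W_k=X_{\zeta_k-k}^{\zeta_k},\qquad 
\zeta_{k+1}=\inf\{n>\zeta_k: X_{n-k}^n=W_k\}.
$$

Since $\zeta_k\ge k$, the rule reads only $X_0,X_1,\ldots$. The forecast and its target are

$$
g_k=\frac1k\sum_{j=0}^{k-1}X_{\zeta_j+1},\qquad 
q_k=P(X_{\zeta_k+1}=1\mid X_0^{\zeta_k}).
$$

Each $W_k$ is a suffix of $W_{k+1}$. So when all the stops are finite, there is a unique past $\tilde X$ that ends in every $W_k$.

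**Theorem** (Morvai and Weiss [7]). *Let $(X_n)$ be a stationary binary process.*

**(a)** *Every $\zeta_k$ is almost surely finite, and $\tilde X$ has law $\mu$.*

**(b)** *If $p$ is almost surely continuous, then almost surely*
$$\lim_{k\to\infty} g_k=\lim_{k\to\infty} q_k=p(\tilde X).$$
*In particular, $|g_k-q_k|\to0$ almost surely.*

**(c)** *If the process is ergodic and $\varepsilon>0$, then almost surely $\zeta_k<2^{k(H+\varepsilon)}$ for all large $k$.*

Parts (b) and (c) are Theorems 1 and 2 of [7], with the same rule, estimator and hypotheses.

## 2. Previous proofs and what is new

Bailey [2] and Ryabko [12] showed that no forecast made at every time is almost surely consistent for all stationary ergodic binary processes. Morvai [6] obtained consistency along stopping times, but these grow like a tower of exponentials when $H>0$. The theorem above reduces the growth to exponential, at the price of the continuity assumption.

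Morvai and Weiss later treated real-valued processes [8] and countable alphabets [9], with variants of the rule that stop more often. See also their survey [10]. The simplest earlier proofs I know are those of [7] and the corresponding steps of [9]. They have three parts.

1. A doubly indexed family of backward recurrence times is used to identify the law of $\tilde X$.
2. The sampled letters are centred at their conditional means given the infinite past. The limits of $g_k$ and $q_k$ are then found separately.
3. The tail of $\zeta_k$ is bounded by a frequency argument that compares two auxiliary sequences of visit times along a typical orbit. This uses the ergodic theorem. It is followed by a count of typical words and the Shannon–McMillan–Breiman theorem.

**The new ingredient is the lemma below, which applies to every moment of a run and not only to its stops.** Summing the measures of its disjoint cylinders gives the finiteness of the stops, the law of $\tilde X$, and a bound on the mean waiting time. The frequency argument and the typical sets are then unnecessary. So are randomly shifted processes, Azuma's inequality, martingale convergence, the recurrence theorems of Poincaré and Kac, and the Shannon–McMillan–Breiman theorem.

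Several ideas are borrowed. Retracing a run backwards from a stop is the idea behind the lemma of [7]. For $k=0$, our lemma is the classical last-visit proof of Kac's inequality [4]. Centring at $q_k$ appears in [6] for a different rule, and orthogonality and oscillation bounds appear in [8, 9]. Passing from mean recurrence times to entropy bounds follows [13, 11, 5]. The Markov approximation is the device of Algoet and Cover [1].

## 3. The proof

Let $w$ be a word of length $k+1$. Say that a word $u=u_0\ldots u_n$ *waits for $w$* if the rule, run on data beginning with $u$, gives

$$\zeta_k\le n<\zeta_{k+1}\qquad\text{and}\qquad W_k=w.$$

This condition does not depend on the data after $u$.

**Lemma.** *For fixed $w$, the cylinders $[u]$ of the words $u$ that wait for $w$ are pairwise disjoint.*

*Proof.* Suppose that $u=u_0\ldots u_n$ waits for $w$ and that $x\in[u]$. We recover $u$ from $x$ and $w$.

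View $u$ as the final segment of $x$, so that its stops lie at the positions $t_j=\zeta_j-n$, for $0\le j\le k$. Each $W_j$ is known, since it is the suffix of $w$ of length $j+1$. The rule always stops at the first repetition. Therefore:

- $t_k$ is the last position in $x$ at which a copy of $w$ ends;
- for $j<k$, $t_j$ is the last position before $t_{j+1}$ at which a copy of $W_j$ ends.

Thus $x$ and $w$ determine in turn $t_k,t_{k-1},\ldots,t_0=-n$, and hence $u=x_{-n}^0$. ∎

### Proof of (a)

The event $\{W_k=w\}$ is understood to include $\zeta_k<\infty$. On this event, $X_0^n$ waits for $w$ for exactly $\zeta_{k+1}-\zeta_k$ values of $n$. Off this event, it never does. So the lemma gives

$$
E\big[\zeta_{k+1}-\zeta_k;\ W_k=w\big]
=\sum_{n\ge0}P(X_0^n\text{ waits for }w)
=\sum_{u\text{ waits for }w}\mu[u]\ \le\ 1. \tag{1}
$$

By induction, every $\zeta_k$ is almost surely finite.

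On $\{W_k=w\}$, the word $X_0^{\zeta_k}$ both waits for $w$ and ends in $w$. The cylinders of such words are disjoint subsets of $[w]$, so

$$
P(W_k=w)\le\sum_{\substack{u\text{ waits for }w\\ u\text{ ends in }w}}\mu[u]\le\mu[w].
$$

Both ends sum to $1$ over the words $w$ of length $k+1$, so equality holds. Thus $P(\tilde X\in[w])=\mu[w]$ for every $w$, and $\tilde X$ has law $\mu$. ∎

### Proof of (b)

Let $u=u_0\ldots u_n$ be a value that $X_0^{\zeta_k}$ takes with positive probability. Since $\zeta_k$ is a stopping time, $\{X_0^{\zeta_k}=u\}=\{X_0^n=u\}$. On this event, stationarity gives

$$
q_k=P(X_{n+1}=1\mid X_0^n=u)=\frac1{\mu[u]}\int_{[u]}p\,d\mu. \tag{2}
$$

Here $[u]\subseteq[W_k]$, and the cylinders $[W_k]$ shrink to $\tilde X$. By (a), $\tilde X\in C$ almost surely. Continuity on $C$ therefore gives, almost surely,

$$
|q_k-p(\tilde X)|\le\sup_{x\in C\cap[W_k]}|p(x)-p(\tilde X)|\longrightarrow0.
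$$

Now put $D_j=X_{\zeta_j+1}-q_j$ and $S_k=\sum_{j<k}D_j$, so that

$$
g_k=\frac1k\sum_{j<k}q_j+\frac{S_k}{k}. \tag{3}
$$

The first term tends to $p(\tilde X)$. For the second we use Rajchman's standard argument. We have $|D_j|\le1$ and $E[D_j\mid X_0^{\zeta_j}]=0$. For $i<j$, $D_i$ is a function of $X_0^{\zeta_j}$. So the $D_j$ are orthogonal, and $ES_k^2\le k$.

Hence $\sum_r(S_{r^2}/r^2)^2$ has finite mean, and $S_{r^2}/r^2\to0$ almost surely. Since $|S_k-S_{r^2}|\le2r$ for $r^2\le k<(r+1)^2$, also $S_k/k\to0$ almost surely. ∎

### Proof of (c)

Let $Q$ be any nonnegative function on words whose sum over the words of each length is $1$. Multiplying (1) by $Q(w)$ and summing over $w$ gives

$$E\big[(\zeta_{k+1}-\zeta_k)\,Q(W_k)\big]\le1.$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$
(\zeta_{k+1}-\zeta_k)\,Q(W_k)\le k^2\quad\text{for all large }k. \tag{4}
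$$

It suffices to find $Q$ and a constant $0\le h<H+\varepsilon$ such that

$$
-\tfrac1k\log_2Q(W_k)\to h\quad\text{almost surely.} \tag{5}
$$

Indeed, fix $c$ with $h<c<H+\varepsilon$. By (4) and (5), eventually $\zeta_{k+1}-\zeta_k\le2^{kc}$. Summing gives $\zeta_k=O(2^{kc})$ almost surely, which implies (c).

A reader who accepts the Shannon–McMillan–Breiman theorem, as [7] does, can take $Q(w)=\mu[w]$ and $h=H$, and is finished by (a). We obtain (5) instead from Birkhoff's theorem [3]: time averages of an integrable function of a stationary ergodic process converge almost surely to its mean.

For a letter $a$ and a possibly empty word $v$, let $\pi(av)=\mu[av]/\mu[v]$, or $1/2$ if $\mu[v]=0$. Put $h_m=-E\log_2\pi(X_{-m}^0)\ge0$. These finite numbers telescope:

$$h_0+\dots+h_{n-1}=-E\log_2\mu[X_{-n+1}^0]=nH+o(n).$$

So we can fix $m$ with $h_m<H+\varepsilon$. Let $Q$ be uniform on the words of each length at most $m$, and put

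$$
Q(x_{-k}^0)=2^{-m}\prod_{i=0}^{k-m}\pi(x_{-i-m}^{-i})\qquad(k\ge m).
$$

Since $\pi(0v)+\pi(1v)=1$, summing out the letters from left to right shows that $Q$ has total mass $1$ at each length.

By (a), $(\tilde X_{-i})_{i\ge0}$ has the law of $(X_{-i})_{i\ge0}$. This process is stationary and ergodic, because the shift and its inverse have the same invariant events. Birkhoff's theorem gives, almost surely,

$$
-\frac1k\log_2Q(W_k)=\frac mk-\frac1k\sum_{i=0}^{k-m}\log_2\pi(\tilde X_{-i-m}^{-i})\longrightarrow h_m .
$$

This is (5), and the theorem is proved. ∎

## 4. Consistency in probability without continuity

A remark in [7] adds that $g_k-q_k\to0$ in probability for every stationary binary process. The lemma gives this as well.

Given $\delta>0$, choose a function $f$ of finitely many coordinates with $\int|p-f|\,d\mu<\delta$. Take $k$ so large that $f$ depends only on the last $k+1$ coordinates.

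The possible values $u$ of $X_0^{\zeta_k}$ have disjoint cylinders. This follows from the lemma when their last $k+1$ letters agree, and is clear otherwise. When $X_0^{\zeta_k}=u$, the function $f$ equals $f(\tilde X)$ throughout $[u]$. So (2) gives

$$
E|q_k-f(\tilde X)|=\sum_u\Big|\int_{[u]}(p-f)\,d\mu\Big|<\delta.
$$

By (a), also $E|f(\tilde X)-p(\tilde X)|<\delta$. Hence $q_k\to p(\tilde X)$ in $L^1$. By (3) and $ES_k^2\le k$, neither of which used continuity, $g_k\to p(\tilde X)$ in $L^1$ too. Thus $E|g_k-q_k|\to0$. ∎
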